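\documentclass[aps,prc,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bp{\mathbf{p}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\R{\mathbb{R}}

\begin{document}

\title{Wave operators and optimal error bounds for scattering in
Euclidean relativistic quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct Poincar\'e covariant wave operators for any number of
scalar particles with isolated masses directly from reflection-positive
Euclidean Green functions that cluster exponentially. Neither locality
nor a Cook condition is assumed. $S$-matrix elements are given by
explicit sums of $O(t)$ Euclidean quadratures over a region of size
$O(t)$. The error is $O(e^{-ct})$ plus the tails of the wave packets
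beyond a radius $ct$. Green functions known to accuracy $\epsilon$
determine matrix elements between packets with $\nu$ position moments to
accuracy $(\log 1/\epsilon)^{-\nu}$. A solvable model shows that no
method can improve this rate under the same assumptions.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that cluster properties of Euclidean
Green functions are enough to construct a scattering theory, and to find
how accurately these functions determine the $S$ matrix. The main
observation is that after a real time $t$ the outgoing particles are
separated by distances of order $t$. Each one can then be propagated for
a Euclidean time that is a small multiple of $t$. This puts it on its
mass shell with exponential accuracy. The price is an exponentially
large normalization, which is outweighed by the decay of the
correlations between the particles.

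Osterwalder and Schrader \cite{OS} represented the physical Hilbert
space in terms of Euclidean Green functions. When the Green functions
are symmetric and satisfy a growth condition they define a Wightman
field, and Haag-Ruelle theory applies \cite{Haag,Ruelle,Hepp}. A recent
account is \cite{HPR}. The Hilbert space itself requires neither
condition, which leaves room for few-body models that are not local
\cite{Kopp,Polyzou}.

Aiello and Polyzou \cite{AP} formulated the two-particle asymptotic
condition in this representation. They select the mass of each particle
with a function $h(\nabla^2)$, and prove that polynomials approximate it
in the norm of the two-point function. This removes the disconnected
term from the Cook integral \cite{Cook}. The connected term has to be
checked separately. This was done for a class of models in
\cite{Polyzou}, and the general case is stated as an expectation in
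\cite{PAK}. No error bound is given for the resulting $S$-matrix
elements.

The closest other results are those of Barata and Fredenhagen \cite{BF}
for lattice theories and of Patella and Tantalo \cite{PT} for Wightman
theories. Both show that linear combinations of Euclidean correlators
approximate scattering amplitudes arbitrarily well. In \cite{PT} the
amplitude is first replaced by a smeared spectral density, with an error
smaller than any power of the smearing width when the velocities do not
overlap. The smearing kernel is then approximated by a procedure that
needs the order of the spectral density as a distribution. Other ways
around the Maiani-Testa obstruction \cite{MT} are proposed in
\cite{BH,BrH}. To our knowledge these works do not bound the number of
Euclidean times, or the precision of the data, needed to reach a given
accuracy.

We obtain the following results.
\begin{itemize}
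\item[1] Wave operators exist as strong limits for any number of
particles. They are isometric and Poincar\'e covariant. The only
condition on the connected Green functions is exponential decay, which
is automatic for Osterwalder-Schrader functions with a mass gap. In a
Wightman theory they are the Haag-Ruelle wave operators.

\item[2] $S$-matrix elements are given by an explicit formula with a
single convergence parameter $t$. We bound its error, the Euclidean
region that it uses and the size of its coefficients. These bounds apply
in particular to the local theories of \cite{PT}.

\item[3] The accuracy that this formula achieves with inexact Green
functions has the best possible order in the class of theories
considered.
\end{itemize}

Several ingredients are borrowed. Fredenhagen \cite{Fred}, and Barata
and Fredenhagen \cite{BF}, balanced Chebyshev expansions in the transfer
matrix against exponential clustering. Polynomials in $e^{-\beta H}$
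were used in \cite{Kopp}, and the polynomial in $\nabla^2$ that removes
finitely many masses is from \cite{AP}. Duell \cite{Duell} used a
discrete Cook argument with creation operators that improve with time.
The cutoff functions are those of Ehrenpreis \cite{Hormander}. The model
is a version of Zachariasen's bubble sum \cite{Zach}. Oscillating
perturbations are a standard source of lower bounds in inverse problems
\cite{Mandache}.

Sections two to four give the assumptions and are mostly standard.
Section five states the asymptotic condition. The injection operators
are constructed in section six, and sections seven and eight establish
the existence and properties of the limits. Section nine gives the
formula for $S$-matrix elements, and section ten proves the lower bound.
The appendix proves an estimate on oscillatory integrals that is used
throughout.

\section{Hilbert space}

Write $x=(x^0,\bx)$ and $\theta x=(-x^0,\bx)$, and fix a unit of length.
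The input is a finite or infinite collection of Green functions
$S_{k:l}$ of a scalar field, with $k$ final and $l$ initial points
\cite{Polyzou}. No symmetry between final and initial points is
required. A vector $\Psi(f)$ is represented by a finite sequence of
smooth functions $f_k$ with compact support in $0<x_1^0<\cdots<x_k^0$.
The inner product is
\beq
\langle\Psi(f)|\Psi(g)\rangle=\sum_{k,l}\int f_k^*(x_1,\ldots,x_k)\,
S_{k:l}(\theta x_k,\ldots,\theta x_1;y_1,\ldots,y_l)\,
g_l(y_1,\ldots,y_l)\,d^{4k}x\,d^{4l}y .
\label{inner}
\eeq

\begin{itemize}
\item[(A1)] The $S_{k:l}$ are tempered and Euclidean invariant on test
functions that vanish near coinciding points, and the form (\ref{inner})
is non-negative.
\end{itemize}

After dividing by null vectors, the $\Psi(f)$ form a dense subspace
${\cal D}$ of a Hilbert space ${\cal H}$. Translation by $\beta\geq0$ in
Euclidean time defines a contraction semigroup $e^{-\beta H}$ with $H$
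self-adjoint \cite{OS}. On ${\cal D}$ the Poincar\'e generators are the
symmetric operators
\beq
H=\sum_j\partial_{x_j^0},\quad
\bP=-i\sum_j\nabla_{\bx_j},\quad
\mathbf{J}=-i\sum_j\bx_j\times\nabla_{\bx_j},\quad
\mathbf{K}=\sum_j\big(\bx_j\partial_{x_j^0}-x_j^0\nabla_{\bx_j}\big).
\label{gen}
\eeq
Below, $C$ and $c$ are positive constants that may change from line to
line.

\section{Two-point functions}

\begin{itemize}
\item[(A2)] Up to an additive constant, $S_{1:1}$ has a Lehmann
representation with a polynomially bounded weight $\rho(dM)$. The weight
consists of finitely many atoms, at masses $m>0$ with weights $z_m>0$,
and a remainder whose support lies strictly above them.
\end{itemize}

This is the spectral assumption of \cite{AP}. We use only one-point test
functions with zero integral, so the constant does not contribute. With
$\omega_M=(M^2+\bp^2)^{1/2}$, the map
\beq
\Psi(f)\mapsto\hat f(M,\bp)=\frac{1}{(2\pi)^{3/2}\sqrt{2\omega_M}}
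\int f(x)\,e^{-\omega_Mx^0-i\bp\cdot\bx}\,d^4x
\label{hat}
\eeq
is an isometry into ${\cal K}=L^2(\rho(dM)\,d\bp)$. The generators
(\ref{gen}) become $\omega_M$, $\bp$, $-i\bp\times\nabla_{\bp}$ and
$i\omega_M^{1/2}\nabla_{\bp}\,\omega_M^{1/2}$. For a function $F$ of $N$
points we apply (\ref{hat}) to each point and define
\beq
\Psi_0(F)=\sqrt{N!}\;\mathrm{Sym}\,\hat F
\eeq
in the symmetric Fock space over ${\cal K}$. The inner product of two
such vectors is the sum over all pairings of final with initial points
by two-point functions.

Let $b$ be smooth, $O(4)$ invariant and supported in the unit ball. By
invariance, $B(M)=\int b(x)e^{-\omega_Mx^0-i\bp\cdot\bx}d^4x$ does not
depend on $\bp$. It satisfies $|B(M)|\leq Ce^{M}$, and applying
$\nabla^2$ to $b$ multiplies it by $M^2$. Fix one such $b_*\geq0$, not
identically zero, so that its $B$ is positive. For each discrete mass
$m$ define
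\beq
b_m=\mathrm{const}\cdot\nabla^2\prod_{m'<m}(\nabla^2-m'^2)\,b_* ,
\qquad B_m(m)=z_m^{-1/2},
\label{bm}
\eeq
where the product is over the lower discrete masses. Then $b_m$ has zero
integral, and $B_m$ vanishes on the part of the support of $\rho$ below
$m$.

\section{Cluster properties}

Let $b_1,\ldots,b_N$ be smooth functions with zero integral and support
in the unit ball. For $X=(x_1,\ldots,x_N)$ put
$b_X=\otimes_jb_j(\cdot-x_j)$. Call $X$ {\it $(\tau,R)$-separated} if
$x_1^0\geq\tau$, $x_{j+1}^0-x_j^0\geq\tau$, and $|\bx_i-\bx_j|\geq R$
for $i\neq j$.

\begin{itemize}
\item[(A3)] For any two lists $b_1,\ldots,b_N$ and
$b'_1,\ldots,b'_{N'}$ there are $\tau_0>2$, $\kappa>0$ and $C$ such
that, for all $R>0$ and all $(\tau_0,R)$-separated $X$ and $Y$,
\beq
\big|\langle\Psi(b'_X)|\Psi(b_Y)\rangle
-\langle\Psi_0(b'_X)|\Psi_0(b_Y)\rangle\big|
\leq C(1+|X|+|Y|)^Ce^{-\kappa R}.
\label{cluster}
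\eeq
\end{itemize}

Here $N$ and $N'$ range over the particle numbers present in the
collection. For two particles (A3) says that the connected four-point
function has short range.

In a local theory with a mass gap (A3) is automatic. Precisely, suppose
that $S_{k:l}=S_{k+l}$ is a symmetric function for all $k,l\geq0$, that
$S_0=1$, that (A1) and (A2) hold, and that $H\geq\mu>0$ on the
orthogonal complement of the vacuum. We derive (\ref{cluster}) with
$\tau_0=5k^2$ and $\kappa=\mu/k^3$, where $k=N+N'$.

Let $\xi_1,\ldots,\xi_k$ be the points $\theta x_i$ and $y_j$. For a
subset $I$ of them let $S_I$ be the correspondingly smeared Green
function and $S_I^T$ its truncated part. By temperedness all $S_I$ are
polynomially bounded in $X$ and $Y$. For a unit vector $u$, the set
$\{e:|e\cdot u|<k^{-2}\}$ has normalized measure at most $2k^{-2}$ on
the three-sphere. There are fewer than $k^2/2$ pairs of points, so some
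unit vector $e$ satisfies
\beq
|e\cdot(\xi_i-\xi_j)|\geq k^{-2}|\xi_i-\xi_j|\geq5\qquad(i\neq j).
\eeq
Take $e$ as the time axis. The smearing functions are then strictly time
ordered. A set $I$ with at least two points splits into an earlier part
$I_1$ and a later part $I_2$, with a time gap
$g\geq\max(5,k^{-3}\,\mathrm{diam}\,I)$ between them. For
$A_1\subset I_1$ and $A_2\subset I_2$, symmetry and invariance give
\beq
S_{A_1\cup A_2}-S_{A_1}S_{A_2}
=\langle\Phi_1|\big(e^{-(g-4)H}-|0\rangle\langle0|\big)|\Phi_2\rangle ,
\eeq
with vectors $\Phi_i\in{\cal D}$ whose norms are polynomially bounded.
The operator has norm at most $e^{-\mu(g-4)}$. Now $S_I^T$ is a
polynomial in the $S_A$ that vanishes when all of these differences
vanish. It is therefore bounded by a polynomial times
$e^{-\kappa\,\mathrm{diam}\,I}$.

Expand the full Green function in truncated parts. Blocks with one point
vanish, since the smearing functions have zero integral. A block with
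two initial or two final points has diameter at least $R$. The remaining
terms are the pairings of final with initial points. This proves
(\ref{cluster}).

\section{Scattering asymptotic condition}

A channel $\alpha$ is a list $m_1,\ldots,m_N$ of discrete masses, with
repetitions allowed. Its Hilbert space is ${\cal H}_\alpha=L^2(\R^{3N})$,
with positions $\bX=(\bx_1,\ldots,\bx_N)$ and momenta
$\bQ=(\bp_1,\ldots,\bp_N)$. Write $\omega_j=\omega_{m_j}(\bp_j)$,
$H_0=E(\bQ)=\sum_j\omega_j$ and $\psi_t=e^{-iH_0t}\psi$. The free
counterpart of a generator $A$ is denoted by $A_0$.

Let $V_\alpha$ place $\psi/\prod_jz_{m_j}^{1/2}$ at the masses $M_j=m_j$
in ${\cal K}^{\otimes N}$ and then apply $\sqrt{N!}\,\mathrm{Sym}$. Thus
$V_\alpha\psi$ is the free Bose state with wave function $\psi$.

Let $\Delta$ be a compact set of momenta on which the velocities
$\bp_j/\omega_j$ are pairwise distinct. The smooth functions supported
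in such sets form a dense subspace ${\cal D}_0$ of ${\cal H}_\alpha$.
Errors will be measured by
\beq
\eta_t(\psi)=e^{-c|t|}\|\psi\|+\|1_{|\bX|>c|t|}\,\psi\|
+\|1_{\bQ\notin\Delta}\,\psi\| .
\label{eta}
\eeq
This tends to zero as $|t|\to\infty$ for every $\psi$ with momenta in
$\Delta$.

\begin{theorem}
Assume (A1)--(A3). There are bounded operators
$\Omega_\pm^\alpha:{\cal H}_\alpha\to{\cal H}$ with the following
properties. For each $\Delta$, the injection operators
$J(t):{\cal H}_\alpha\to{\cal D}$ of section six satisfy
\beq
\|\Omega_\pm^\alpha\psi-e^{iHt}J(t)e^{-iH_0t}\psi\|\leq C\eta_t(\psi)
\label{main}
\eeq
for all $\psi$ and all sufficiently large $\pm t$, with constants
independent of $\psi$ and $t$. For any two channels,
\beq
\langle\Omega_\pm^{\alpha'}\psi'|\Omega_\pm^\alpha\psi\rangle
=\langle V_{\alpha'}\psi'|V_\alpha\psi\rangle .
\label{iso}
\eeq
Moreover $e^{iHs}\Omega_\pm^\alpha=\Omega_\pm^\alpha e^{iH_0s}$, and the
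closure $\bar A$ of each generator satisfies
$\bar A\,\Omega_\pm^\alpha=\Omega_\pm^\alpha A_0$ on ${\cal D}_0$. The
scattering operator
${\sf S}=(\Omega_+^{\alpha'})^\dagger\Omega_-^\alpha$ is Poincar\'e
invariant.
\end{theorem}

The next three sections prove this. We drop the channel label where
possible.

\section{Injection operators}

We need cutoff functions that behave almost like analytic functions.
Given a compact set inside a bounded open set $U\subset\R^d$, the
appendix constructs $\chi_n\in C_c^\infty(U)$, with $0\leq\chi_n\leq1$
and $\chi_n=1$ on the compact set, such that
\beq
\Big|\int\chi_n\,a\,e^{i\Phi}\Big|\leq
Ca_0\Big(\frac{Cn}{\lambda}\Big)^n .
\label{osc}
\eeq
Here $\Phi$ is real on $U$, and $a$ and $\Phi$ are holomorphic on the
polydiscs of radius $\varrho$ about the points of $U$. On these
polydiscs $|a|\leq a_0$, and the components of
$\nabla\Phi/(\nabla\Phi\cdot\nabla\Phi)$ are bounded by $1/\lambda$. The
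constant depends only on the two sets and on $\varrho$. We call $\chi_n$
a cutoff of order $n$.

Choose a bounded open set $U\supset\Delta$, and numbers $p_*$ and
$0<\delta\leq1/4$, such that on $U$ all $|\bp_j|\leq p_*$ and any two
velocities differ by at least $8\delta$. Let $\gamma_n(\bp)$ be a cutoff
of order $n$ that equals one for $|\bp|\leq p_*$ and vanishes for
$|\bp|\geq p_*+1$. On ${\cal H}_\alpha$ the same symbol denotes
$\prod_j\gamma_n(\bp_j)$.

The construction involves an integer Euclidean time $n$ and a length
$T$, with
\beq
n\geq\max(3N+2,\tau_0),\qquad T\geq\Lambda n .
\label{range}
\eeq
The constant $\Lambda$ is subject to three lower bounds, which are given
below. Define
\beq
u_j(\bx)=1_{|\bx|\leq\delta T}\int\frac{d\bp}{(2\pi)^3}\,
\gamma_n(\bp)\sqrt{2\omega_j}\;e^{jn\omega_j+i\bp\cdot\bx},
\label{u}
\eeq
\beq
G_T=\{\bX:\ |\bx_j|\leq3T\ \mbox{for all }j,\quad
|\bx_i-\bx_j|\geq3\delta T\ \mbox{for }i\neq j\},
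\eeq
and let $w[\psi]=(u_1\otimes\cdots\otimes u_N)*(1_{G_T}\psi)$. With
$b_j=b_{m_j}$, the injection operator is
\beq
J_{n,T}\,\psi=\Psi(F[\psi]),\qquad
F[\psi]=\int w[\psi](\bY)\,b_Y\,d\bY,\qquad y_j=(jn,\by_j).
\label{J}
\eeq
Particle $j$ sits at Euclidean time $jn$. On the support of $w[\psi]$
the configuration $Y$ is $(n,\delta T)$-separated and $|\by_j|\leq4T$.
So $F[\psi]$ is an admissible test function, and no limit is needed to
define it. The operator in Theorem 1 is
\beq
J(t)=J_{n,\Lambda n},\qquad n=\lfloor|t|/\Lambda\rfloor .
\eeq

We first solve the one-body problem. By (\ref{osc}) the integral in
(\ref{u}) is at most $Ce^{Cn}(Cn/|\bx|)^n$, with $C$ independent of
$\Lambda$. Multiply this by $1+|\bx|$ and integrate over
$|\bx|>\delta\Lambda n$. For large $\Lambda$ the result is $O(e^{-n})$.
This is the first condition on $\Lambda$. Convolution with $u_j$ is
therefore multiplication by
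\beq
\gamma_n\sqrt{2\omega_j}\,e^{jn\omega_j}+r_j(\bp),\qquad
|r_j|+|\nabla r_j|\leq Ce^{-n}.
\label{mult}
\eeq
In $\hat F[\psi]$ this factor is multiplied by
$B_{m_j}(M)(2\omega_M)^{-1/2}e^{-jn\omega_M}$. The first term of
(\ref{mult}) gives $z_{m_j}^{-1/2}\gamma_n$ at $M=m_j$, and it gives
zero at the lower masses. Call everything else $\varepsilon_j(M,\bp)$.

For higher masses and $|\bp|\leq p_*+1$ we have
$\omega_M-\omega_j\geq c$ by (A2), so
$e^{-jn(\omega_M-\omega_j)}\leq Ce^{-cn}e^{-2\omega_M}$. The term with
$r_j$ has the same bound for all $\bp$. The factor $e^{-2\omega_M}$
controls the growth of $B_{m_j}$ and $\rho$, and a momentum derivative
costs at most a factor $Cn$. Hence
\beq
\sup_{\bp}\int\rho(dM)\,\omega_M^2
\big(|\varepsilon_j|^2+|\nabla_{\bp}\varepsilon_j|^2\big)\leq Ce^{-cn}.
\eeq
Taking the tensor product of the $N$ factors gives
\beq
\|\Psi_0(AF[\psi])-VA_0\gamma_n1_{G_T}\psi\|\leq Ce^{-cn}\|\psi\|
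\label{free}
\eeq
for $A=1$ and $A=H$. When $T=\Lambda n$ this holds for all ten
generators. Indeed, a momentum derivative acting on $\gamma_n$ or on
$1_{G_T}\psi$ then costs only a factor $Cn$.

Next we pass from $\Psi_0$ to $\Psi$. By (\ref{mult}) and the Schwarz
inequality,
\beq
\|w[\psi]\|_{L^1}\leq CT^{3N/2}e^{C_0n}\|\psi\| ,
\label{wnorm}
\eeq
where $C_0$ does not depend on $\Lambda$. Let $F=F[\psi]$, and let $F'$
be built from $\psi'$ with parameters $n'$ and $T'$, where
$|T-T'|\leq\Lambda$. Integrating (\ref{cluster}) gives
\beq
\big|\langle\Psi(F')|\Psi(F)\rangle-\langle\Psi_0(F')|\Psi_0(F)\rangle\big|
\leq CT^Ce^{C_0(n+n')-\kappa\delta T}\|\psi\|\|\psi'\| .
\label{transfer}
\eeq
The same bound holds if a generator is applied to $F$ or $F'$. Since
$b_j$ is $O(4)$ invariant, a generator only produces terms in which one
$b_j$ is replaced by a first derivative and the weight is multiplied by
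a constant or by a coordinate of $y_j$. Thus (A3) is needed for finitely
many lists of functions, and we use common values of $\tau_0$ and
$\kappa$ for them.

The second condition on $\Lambda$ is $\kappa\delta\Lambda\geq4C_0$. The
right side of (\ref{transfer}) is then at most
$Ce^{-cT}\|\psi\|\|\psi'\|$. Norms of sums and differences of these
vectors can therefore be computed with $\Psi_0$, up to exponentially
small errors. In particular (\ref{free}) shows that $J_{n,T}$ and
$HJ_{n,T}$ are bounded uniformly in $n$ and $T$.

Put $\ell_T(\psi)=\|(1-1_{G_T})\psi\|$. If $\psi$ has momenta in $U$,
then $\gamma_n\psi=\psi$. Since $H_0\gamma_n$ is uniformly bounded,
(\ref{free}) and (\ref{transfer}) give, for such $\psi$,
\begin{align}
\|\Psi_0(F[\psi])-V\psi\|&\leq
C\big(e^{-cn}\|\psi\|+\ell_T(\psi)\big),\label{e1}\\
\|(J_{n,T}-J_{n',T'})\psi\|&\leq
C\big(e^{-c\min(n,n')}\|\psi\|+\ell_T(\psi)+\ell_{T'}(\psi)\big),
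\label{e2}\\
\|(HJ_{n,T}-J_{n,T}H_0)\psi\|&\leq
C\big(e^{-cn}\|\psi\|+\ell_T(\psi)+\ell_T(H_0\psi)\big).\label{e3}
\end{align}

\section{The Cook condition}

It remains to show that the free motion stays in $G_T$. We treat $t>0$;
negative times are handled in the same way. Let
$n=\lfloor t/\Lambda\rfloor$, let $\chi_n$ be a cutoff of order $n$ for
$\Delta\subset U$, and put
\beq
\varphi=\chi_n(\bQ)\,1_{|\bX|\leq\delta\Lambda n}\,\psi,
\qquad\mbox{so that}\qquad\|\psi-\varphi\|\leq\eta_t(\psi).
\eeq
We claim that for $s\geq\Lambda n$ and $|T-s|\leq\Lambda$,
\beq
\ell_T(\varphi_s)+\ell_T(H_0\varphi_s)\leq Cs^{-2}e^{-n}\|\psi\| .
\label{prop}
\eeq

The vectors $\varphi_s$ and $H_0\varphi_s$ are convolutions of
$1_{|\bX|\leq\delta\Lambda n}\psi$ with the kernels
\beq
k_s(\bZ)=\int\frac{d\bQ}{(2\pi)^{3N}}\,\chi_n\,E^l\,
e^{i\bQ\cdot\bZ-isE},\qquad l=0,1 .
\eeq
Let $\bX=\bY+\bZ$ with $|\bY|\leq\delta s$, and suppose that
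$|\bZ-s\nabla E(\bQ)|<\delta s$ for some $\bQ\in U$. Then
$|\bx_j|\leq3s/2$ and $|\bx_i-\bx_j|\geq4\delta s$. Since $n\geq5$ we
have $4s/5\leq T\leq6s/5$, and so $\bX\in G_T$.

Only the remaining $\bZ$ contribute to (\ref{prop}). For them
$|\bZ-s\nabla E|\geq c(|\bZ|+s)$ on $U$. Moving $\bQ$ within a complex
polydisc of radius $\varrho$ changes this gradient by at most
$Cs\varrho$. So for a small fixed $\varrho$, (\ref{osc}) gives
$|k_s(\bZ)|\leq C\big(Cn/(|\bZ|+s)\big)^n$, with $C$ independent of
$\Lambda$. The integral over these $\bZ$ is at most
\beq
Cs^{3N}(Cn/s)^n\leq Cs^{-2}(Cn)^{3N+2}(C/\Lambda)^{n-3N-2}.
\eeq
The third condition on $\Lambda$ is $C/\Lambda\leq e^{-2}$. Young's
inequality now gives (\ref{prop}). It also follows that
\beq
\ell_T(\psi_t)\leq C\eta_t(\psi)\qquad\mbox{for }|T-t|\leq\Lambda .
\label{leak}
\eeq

Let $W(s)=e^{iHs}J(s)e^{-iH_0s}$. Between consecutive multiples of
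$\Lambda$ the derivative of $W(s)\varphi$ is bounded by (\ref{e3}). The
jumps at the multiples of $\Lambda$ are bounded by (\ref{e2}). Using
(\ref{prop}), we find for every $t'\geq t$ that
\beq
\|(W(t')-W(t))\varphi\|\leq C\sum_{q\geq n}
\big(e^{-cq}+q^{-2}e^{-n}\big)\|\psi\|\leq Ce^{-ct}\|\psi\| .
\eeq
The $W(s)$ are uniformly bounded, so
$\|(W(t')-W(t))\psi\|\leq C\eta_t(\psi)$. For $\psi$ with momenta in
$\Delta$ the limit $\Omega_+\psi$ therefore exists and satisfies
(\ref{main}).

For such $\psi$, (\ref{e2}) and (\ref{leak}) also describe the limit in
terms of a {\it fixed} Euclidean time $n$:
\beq
\limsup_{t\to\pm\infty}
\|\Omega_\pm\psi-e^{iHt}J_{n,|t|}\,\psi_t\|\leq Ce^{-cn}\|\psi\| .
\label{fixed}
\eeq
Consider two channels, each with its own choice of $\Delta$, $b_*$,
cutoffs and constants. At fixed $n$ the weights (\ref{wnorm}) grow
polynomially in $t$, while the separations grow linearly. By (A3) the
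inner product of the two approximants in (\ref{fixed}) can be computed
with $\Psi_0$ as $t\to\pm\infty$. By (\ref{e1}) it equals
$\langle V_{\alpha'}\psi'|V_\alpha\psi\rangle+O(e^{-cn})+o(1)$. Letting
$n\to\infty$ proves (\ref{iso}).

Applied to one $\psi$ and two sets of choices, this shows that the two
limits differ by a vector of norm zero. So $\Omega_\pm$ is well defined
and bounded on a dense subspace, and it extends to ${\cal H}_\alpha$.
Equation (\ref{main}) for general $\psi$ follows by applying it to
$1_{\bQ\in\Delta}\psi$.

\section{Poincar\'e invariance and Haag-Ruelle states}

For $t=\pm\Lambda n$ and $0\leq\pm s<\Lambda$ we have
$e^{iHs}W(t)e^{-iH_0s}=W(t+s)$. Taking the limit and using the group law
gives $e^{iHs}\Omega_\pm=\Omega_\pm e^{iH_0s}$ for all $s$.

For a generator $A$ put $A(t)=K_i-tP_i$ if $A=K_i$, and $A(t)=A$
otherwise. Define $A_0(t)$ in the same way, so that
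$A_0(t)\psi_t=(A_0\psi)_t$. By (\ref{gen}), for $\Phi\in{\cal D}$ and
$\Phi'$ in the domain of $K_i^\dagger$,
\beq
\langle K_i^\dagger\Phi'|e^{-\beta H}\Phi\rangle
=\langle\Phi'|e^{-\beta H}(K_i-i\beta P_i)\Phi\rangle,\qquad\beta>0 .
\eeq
Both sides are analytic for $\mathrm{Re}\,\beta>0$ and continuous up to
the boundary, so the identity holds at $\beta=-it$. The other generators
commute with $e^{-\beta H}$ on ${\cal D}$. In all cases $e^{iHt}\Phi$ is
in the domain of $\bar A=A^{\dagger\dagger}$, and
$\bar Ae^{iHt}\Phi=e^{iHt}A(t)\Phi$. For $\psi\in{\cal D}_0$ this gives
\beq
\|\bar AW(t)\psi-W(t)A_0\psi\|
=\big\|\Psi\big(A(t)F[\psi_t]-F[(A_0\psi)_t]\big)\big\| .
\label{boost}
\eeq

By (\ref{leak}), $\ell_T(\psi_t)$ decreases faster than any power of
$t$. Since $\|(1+|\bX|)^2\psi_t\|=O(t^2)$, the Schwarz inequality shows
that $\|(1+|\bX|)(1-1_{G_T})\psi_t\|$ does too. By (\ref{free}), the
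images under $\Psi_0$ of both terms in (\ref{boost}) equal
$V(A_0\psi)_t+o(1)$. By (\ref{transfer}), the norm (\ref{boost}) tends
to zero. Since $\bar A$ is closed,
$\bar A\,\Omega_\pm\psi=\Omega_\pm A_0\psi$.

The space ${\cal D}_0$ is invariant under the free Poincar\'e group, so
it is a core for each $A_0$ (Theorem VIII.11 of \cite{RS}). The symmetry
of $\bar A$ gives
$\langle A_0\psi'|{\sf S}\psi\rangle=\langle\psi'|{\sf S}A_0\psi\rangle$
on these cores. Hence ${\sf S}$ intertwines the free representations of
the Poincar\'e group. This completes the proof of Theorem 1.

Suppose now that the Green functions are the Schwinger functions of a
Wightman field with a unique vacuum and a mass gap. We check that
$\Omega_\pm$ are the usual wave operators. For a product
$\psi\in{\cal D}_0$ of one-particle packets, the Haag-Ruelle state is
the limit of
\beq
e^{iHt}\int\psi_t(\bX)\,\phi_1(\bx_1)\cdots\phi_N(\bx_N)|0\rangle\,d\bX ,
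\label{HR}
\eeq
where $\phi_j$ is a normalized quasilocal field that creates the mass
$m_j$. By the rapid decrease just used, the integral can be restricted
to $G_{|t|}$.

The vector $\Psi(b_Y)$ is the Wightman vector whose momentum-space test
function is the Fourier-Laplace transform of $b_Y$ \cite{OS}. Only
momenta with $p_j^0+\cdots+p_N^0\geq0$ for all $j$ contribute. On this
set the transform agrees with a Schwartz function, because the Euclidean
times are strictly ordered. So at fixed $n$, the vectors in
(\ref{fixed}) and (\ref{HR}) are both $e^{iHt}$ times superpositions of
spatial translates of fixed Schwartz functions. The weights are
polynomially bounded in $t$ and the separations are at least
$\delta|t|$.

Ruelle's cluster theorem \cite{Ruelle,HPR} states that a truncated
Wightman function, smeared with a Schwartz function, decreases faster
than any power of the relative spatial translations of its arguments.
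The constants are Schwartz seminorms of the test function. So the
theorem also applies to one factor in a product of truncated functions,
at the cost of a fixed power of $t$. One-point factors vanish for our
test functions. Only pairings of final with initial points therefore
survive in the norm of the difference of the two vectors. By (\ref{e1})
this norm is $O(e^{-cn})+o(1)$, and (\ref{fixed}) identifies the limits.

\section{Computing $S$-matrix elements in Euclidean space}

Fix an initial channel with momentum set $\Delta$ and a final channel
with momentum set $\Delta'$. Use a common $\Lambda$, and put
$t=T=\Lambda n$. For $\|\psi\|,\|\psi'\|\leq1$, Theorem 1 gives
\beq
\langle\psi'|{\sf S}\psi\rangle
=\langle J(t)\psi'_t|e^{-2iHt}|J(t)\psi_{-t}\rangle
+O\big(\eta_t(\psi)+\eta_t(\psi')\big).
\label{S1}
\eeq
We replace $e^{-2iHt}$ by a polynomial in $e^{-\beta H}$, where the time
step $\beta>0$ is arbitrary and fixed.

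Define $E(\vartheta)$ by $e^{-\beta E}=\cos\vartheta$. The energies of
$\Delta$ correspond to a compact subset of $(0,\pi/2)$. Let $\zeta_n$ be
a cutoff of order $n$ for this set, supported in a fixed compact
subinterval. With $T_l$ the Chebyshev polynomials, define
\beq
a_l=\frac{2-\delta_{l0}}{\pi}\int\zeta_n(\vartheta)\,
e^{-2itE(\vartheta)}\cos(l\vartheta)\,d\vartheta,\qquad
q(x)=\sum_{l=0}^La_lT_l(x)=\sum_{l=0}^Ld_l\,x^l .
\eeq
Take $L=\lceil\Lambda_1t\rceil$ with $\Lambda_1$ large. For $l>L$ the
phases $\pm l\vartheta-2tE(\vartheta)$ have derivatives of modulus at
least $l/2$ on a fixed complex neighborhood of the support. Then
(\ref{osc}) gives $|a_l|\leq C(Cn/l)^n$, and
$\sum_{l>L}|a_l|\leq Ce^{-n}$.

It follows that $\|q(e^{-\beta H})\|\leq C$, and that
$|q(e^{-\beta E})-e^{-2iEt}|\leq Ce^{-n}$ at the energies of $\Delta$.
Up to an error $C\eta_t(\psi)$, the vector $J(t)\psi_{-t}$ equals
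$e^{iHt}\Omega_-1_{\bQ\in\Delta}\psi$, which contains only these
energies. So $q(e^{-\beta H})$ can replace $e^{-2iHt}$ in (\ref{S1}).
The result is
\beq
{\sf S}_t(\psi',\psi)=\sum_{l=0}^Ld_l\int w[\psi'_t]^*(\bX)\,
{\cal G}_l(\bX,\bY)\,w[\psi_{-t}](\bY)\,d\bX\,d\bY .
\label{formula}
\eeq
Here ${\cal G}_l=\langle\Psi(b'_X)|e^{-l\beta H}\Psi(b_Y)\rangle$ is the
Green function $S_{N':N}$, smeared with the fixed functions (\ref{bm})
about the points $(-jn,\bx_j)$ and $(jn+l\beta,\by_j)$.

The absolute values of the coefficients of $T_l$ sum to at most $3^l$,
and $|a_l|\leq2$. With (\ref{wnorm}), the total weight that multiplies
the ${\cal G}_l$ in (\ref{formula}) is at most $Ce^{C_1t}$ for some
$C_1$. This proves the following.

\begin{theorem}
Assume (A1)--(A3). The sum (\ref{formula}) has $O(t)$ terms and uses the
Green function only within a distance $O(t)$ of the origin. If it is
evaluated with values of the ${\cal G}_l$ that have errors at most
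$\epsilon\geq0$, then for $\|\psi\|,\|\psi'\|\leq1$,
\beq
|\langle\psi'|{\sf S}\psi\rangle-{\sf S}_t(\psi',\psi)|
\leq C\big(\eta_t(\psi)+\eta_t(\psi')+\epsilon\,e^{C_1t}\big).
\label{bound}
\eeq
\end{theorem}

The coefficients in (\ref{formula}) depend on the dynamics only through
the discrete masses, their weights and a lower bound on $\kappa$. We
take these as known. In a local theory $\kappa$ is given by the mass
gap, and the orders of the Wightman distributions are not needed. The
constants in (\ref{bound}) are the same for all theories with a given
two-point function and given constants in (A3).

Two cases are of particular interest. First take Gaussian packets of
momentum width $t^{-1/2}$, centered at $\bX=0$ and at interior points of
$\Delta$ and $\Delta'$. Then $\eta_t=O(e^{-ct})$. With exact data the
error is exponentially small in the number of Euclidean times. With
$t\approx(2C_1)^{-1}\log(1/\epsilon)$ it is bounded by a positive power
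of $\epsilon$.

Next take packets with momenta in $\Delta$ and $\Delta'$ that satisfy
\beq
\|(1+|\bX|)^\nu\psi\|\leq1,\qquad\|(1+|\bX|)^\nu\psi'\|\leq1
\label{moments}
\eeq
for some $\nu>0$. Then $\eta_t=O(t^{-\nu})$, and the same choice of $t$
gives
\beq
|\langle\psi'|{\sf S}\psi\rangle-{\sf S}_t(\psi',\psi)|
\leq C(\log1/\epsilon)^{-\nu}.
\label{log}
\eeq

\section{A solvable model and the limit on accuracy}

We now show that no use of the Green functions can improve the rate
(\ref{log}).

\begin{theorem}
Fix a two-particle channel with equal masses, a set $\Delta$ with
interior points, and $\nu>0$. For every small $\epsilon$ there are two
collections of Green functions with the following properties. They
satisfy (A1)--(A3), with a common two-point function and constants that
do not depend on $\epsilon$. They differ by at most $\epsilon$ when each
argument is smeared over any unit ball with a function bounded by one.
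Their scattering operators satisfy
\beq
|\langle\psi'|({\sf S}^{(1)}-{\sf S}^{(0)})\psi\rangle|
\geq c\,(\log1/\epsilon)^{-\nu}
\eeq
for some $\psi,\psi'$ with momenta in $\Delta$ that obey
(\ref{moments}).
\end{theorem}

We construct a family of models, prove reflection positivity, compute
${\sf S}$, and then choose two members of the family.

Let $S_{1:1}=G$ be the free Euclidean propagator of mass $m$, and let
$S_{1:2}=S_{2:1}=0$. Let $S_{2:2}$ be the sum of the two pairings of
final with initial points and the connected term
\beq
\int G(x_1-z)G(x_2-z)\,D(z-z')\,G(z'-y_1)G(z'-y_2)\,d^4z\,d^4z' .
\label{model}
\eeq
Convolution with $D$ is multiplication by $\Gamma(-P^2)$, where $P$ is
the Euclidean four-momentum and
\beq
\frac{1}{\Gamma(s)}=M_0^2-s-s\int_{4m^2}^\infty
\frac{\sigma(s')+\iota(s')}{s'(s'-s)}\,ds',\qquad
\sigma(s)=\frac{\sqrt{1-4m^2/s}}{32\pi^2}.
\label{Gamma}
\eeq
The function $\iota\geq0$ is smooth with compact support in
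$(4m^2,\infty)$. It represents inelastic channels. Choose $M_0$ so that
the right side of the first equation is positive at $s=4m^2$.

The function $1/\Gamma$ decreases on $s\leq4m^2$, and its imaginary part
is non-zero off the real axis and on the cut. So $\Gamma$ has no poles.
It is continuous up to the cut, bounded, and $O(1/|s|)$ at infinity.
With $\Gamma_+(s)=\Gamma(s+i0)$,
\beq
\mathrm{Im}\,\Gamma_+=\pi(\sigma+\iota)|\Gamma_+|^2,\qquad
0<\Gamma(-P^2)\leq M_0^{-2}.
\label{unit}
\eeq

For a test function $F$ of two points define the Schwartz function
\beq
f(z)=\int G(z-y_1)G(z-y_2)F(y_1,y_2)\,d^4y_1\,d^4y_2 .
\eeq
The connected term is bounded by $M_0^{-2}\|f'\|_2\|f\|_2$. For $F=b_Y$,
the bound $|G*b_j(x)|\leq Ce^{-m|x|}$ gives
\beq
\|f\|_2\leq Ce^{-m|y_1-y_2|/2}.
\label{fsmall}
\eeq
So (A3) holds uniformly in $\iota$. Temperedness, Euclidean invariance
and (A2) are immediate.

To prove reflection positivity, decompose the free two-particle space
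into fibers of total energy $E$ and total momentum $\bP$. The measure on
a fiber is
$\delta(E-\omega_1-\omega_2)\,\delta(\bP-\bp_1-\bp_2)\,d\bp_1d\bp_2$.
Put $s=E^2-\bP^2$. The function
$v=(2\pi)^{-3/2}(8\omega_1\omega_2)^{-1/2}$ has squared norm $\sigma(s)$
in the fiber. Let $y(E,\bP)$ be the inner product of $v$ with
$\Psi_0(F)$ in the fiber.

Inserting the spatial Fourier representation of $G$ shows that, for
$\tau<0$, the unitary spatial Fourier transform of $f$ is
$\tilde f(\tau,\bP)=\int e^{E\tau}y(E,\bP)\,dE$. At fixed $\bP$, and
initially for imaginary $\zeta$, it follows that
\beq
a(\zeta):=\int_{-\infty}^\infty\tilde f(\tau)e^{-\zeta\tau}d\tau
=\int_0^\infty\tilde f(\tau)e^{-\zeta\tau}d\tau
+\int\frac{y(E')}{E'-\zeta}\,dE' .
\label{a}
\eeq
The function $y$ is H\"older continuous in $E$, with a square-root
threshold. It decreases exponentially together with its derivative. So
$a$ extends to a bounded analytic function on the cut right half plane.
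Its boundary values $a_\pm=a(E\pm i0)$ are continuous and satisfy
$a_+-a_-=2\pi iy$.

The contribution of (\ref{model}) to $\|\Psi(F)\|^2$ at fixed $\bP$ is
\beq
\frac{1}{2\pi i}\int_{-i\infty}^{i\infty}
a(\zeta^*)^*a(\zeta)\,\Gamma(\zeta^2-\bP^2)\,d\zeta
=\frac1\pi\int\mathrm{Im}\big(a_-^*a_+\Gamma_+\big)\,dE .
\eeq
We have folded the contour around the cut, which is allowed because the
integrand is $O(|\zeta|^{-2})$. Put $h=a_+\Gamma_+$. Using
$a_-^*=a_+^*+2\pi iy^*$ and (\ref{unit}),
\beq
\pi^{-1}\,\mathrm{Im}\big(a_-^*a_+\Gamma_+\big)
=(\sigma+\iota)|h|^2+2\,\mathrm{Re}(y^*h).
\eeq
Adding the disconnected term completes a square:
\beq
\|\Psi(F)\|^2=\int\Big(\|\Psi_0(F)+hv\|_{E,\bP}^2+\iota|h|^2\Big)
\,dE\,d\bP\ \geq\ 0 .
\eeq
This proves (A1). It also gives an isometry
$\Psi(F)\mapsto(\Psi_0(F)+hv)\oplus\sqrt\iota\,h$. A Euclidean time
translation multiplies both $\Psi_0(F)$ and $a_+$ by $e^{-\beta E}$, so
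$H$ becomes multiplication by $E$.

We compute the wave operators from (\ref{fixed}), with $F=F[\psi_t]$ at
fixed $n$. By (\ref{wnorm}) and (\ref{fsmall}), $\|f\|_2\to0$. The
Laplace transform is bounded on $L^2(0,\infty)$, so the first term on
the right of (\ref{a}) tends to zero in $L^2(dE\,d\bP)$. The boundary
value of the Cauchy integral is a bounded operator on $L^2$, and
$\sigma$, $\iota$ and $\Gamma_+$ are bounded. So by (\ref{e1}) we may
replace $\Psi_0(F)$ by $e^{-iEt}V\psi$, with an error $O(e^{-cn})+o(1)$.

Let $y_\psi$ be the inner product of $v$ with $V\psi$ in the fiber. By
Plancherel's theorem, in $L^2$,
\beq
\int\frac{e^{-i(E'-E)t}\,y_\psi(E')}{E'-E-i0}\,dE'\ \longrightarrow\
\begin{cases}0,&t\to+\infty,\\ 2\pi i\,y_\psi(E),&t\to-\infty.\end{cases}
\eeq
Hence $\Omega_+\psi$ is represented by $V\psi\oplus0$, and the first
component of $\Omega_-\psi$ is $V\psi+2\pi i\,\Gamma_+y_\psi v$. This
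gives
\beq
\langle\psi'|{\sf S}\psi\rangle=\langle V\psi'|V\psi\rangle
+2\pi i\int\Gamma_+(s)\,y_{\psi'}^*\,y_\psi\,dE\,d\bP .
\label{Smodel}
\eeq
The $s$-wave scattering matrix is $1+2\pi i\sigma\Gamma_+$. It differs
from one, and it has modulus one where $\iota=0$. So Theorem 1 covers
interacting examples to which the Wightman axioms do not apply.

Now choose a compact interval $I\subset(4m^2,\infty)$ that contains the
values of $s$ on $\Delta$. Let $\iota_0$ equal one on a neighborhood of
$I$, and let $\chi_n$ be a cutoff of order $n$ for $I$ in this
neighborhood. Put
\beq
\iota_1(s)=\iota_0(s)+\chi_n(s)\cos\lambda s,\qquad\lambda=\Lambda_2n ,
\eeq
with $\Lambda_2$ large. Since $0\leq\iota_1\leq2\iota_0$, one value of
$M_0$ works for both functions and all $n$. Call the two amplitudes
$\Gamma^{(0)}$ and $\Gamma^{(1)}$.

For Euclidean momenta, $P^2/(s'(s'+P^2))$ is holomorphic in $s'$ and
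bounded near the support of $\chi_n$, uniformly in $P$. By (\ref{osc})
and (\ref{unit}),
\beq
\sup_P|\Gamma^{(1)}(-P^2)-\Gamma^{(0)}(-P^2)|\leq Ce^{-n}.
\eeq
By (\ref{fsmall}) the smeared Green functions differ by at most
$Ce^{-n}$ at all points. We take $n=\lceil\log(C/\epsilon)\rceil$.

On the cut the difference is not small. Write
$s/(s'(s'-s))=1/(s'-s)-1/s'$. The boundary value of the Cauchy integral
is $2\pi i$ times the projection on positive frequencies. By
(\ref{osc}), the Fourier transform of $\chi_n$ has $L^1$ norm
$O(e^{-n})$ outside $(-\lambda,\lambda)$, and the term $1/s'$
contributes $O(e^{-n})$. Uniformly for $s\in I$, therefore,
\beq
1/\Gamma_+^{(1)}=1/\Gamma_+^{(0)}-\pi i\,e^{i\lambda s}+O(e^{-n}).
\eeq
On $I$ we have $|\pi\Gamma_+^{(0)}|\leq(1+\sigma)^{-1}<1$. This gives
the uniformly convergent series
\beq
\Gamma_+^{(1)}-\Gamma_+^{(0)}=\Gamma_+^{(0)}\sum_{k\geq1}
\big(\pi i\,\Gamma_+^{(0)}e^{i\lambda s}\big)^k+O(e^{-n}).
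\eeq

Fix a non-zero smooth $\psi(\bQ)\geq0$ supported in $\Delta$, so that
$y_\psi\neq0$. Let $\psi'=e^{i\lambda s}(\Gamma_+^{(0)})^2\psi$. Insert
the series in (\ref{Smodel}). The terms with $k\geq2$ tend to zero as
$n\to\infty$ by the Riemann-Lebesgue lemma, and
\beq
\langle\psi'|({\sf S}^{(1)}-{\sf S}^{(0)})\psi\rangle\ \longrightarrow\
-2\pi^2\int|\Gamma_+^{(0)}|^4\,|y_\psi|^2\,dE\,d\bP\ \neq\ 0 .
\eeq
Since $\Gamma_+^{(0)}$ is smooth on $I$, we have
$\|(1+|\bX|)^\nu\psi'\|\leq C\lambda^\nu$. Normalizing the packets to
satisfy (\ref{moments}) leaves a difference of at least
$c\lambda^{-\nu}$. As $\lambda=O(\log1/\epsilon)$, this proves Theorem
3. The same data are within $\epsilon$ of both models, so any procedure
errs by at least half of this difference for one of them.

\section{Summary}

We have constructed multiparticle scattering states from
reflection-positive Euclidean Green functions with isolated masses and
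exponential clustering. The fixed mass filter of \cite{AP} is replaced
by a Euclidean propagation time that grows with the real time. The
injected states are then ordinary test functions, and the Cook estimate
follows from clustering. The construction uses neither locality nor
Wightman functions, and it reproduces Haag-Ruelle theory where that
theory applies.

Equation (\ref{formula}) expresses $S$-matrix elements as finite sums of
Euclidean quadratures, with the error bound (\ref{bound}). Data of
accuracy $\epsilon$ determine the scattering of wave packets up to a
size of order $\log(1/\epsilon)$, and the model of section ten shows
that this order cannot be improved.

That model is not local, so we have not shown that the rate is optimal
among local field theories. We have also not treated spin, massless
particles or asymptotic completeness. The constants have not been
optimized, and the formula has not been tested numerically.

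\section{Appendix}

We prove (\ref{osc}). Let $3r$ be less than the distance from the
compact set to the complement of $U$. Take the characteristic function
of the $r$-neighborhood of the compact set. Convolve it $n$ times with a
fixed non-negative mollifier, scaled to radius $r/n$. The result
$\chi_n$ lies between zero and one, equals one on the compact set, and
is supported in $U$. Up to $n$ derivatives can be placed on different
mollifiers, so \cite{Hormander}
\beq
|\partial^\alpha\chi_n|\leq(An)^{|\alpha|},\qquad|\alpha|\leq n ,
\eeq
with a constant $A$ independent of $n$. We may assume $A\geq2/\varrho$.

For $g\in C_c^\infty(U)$ and $k\leq n$ define
$\|g\|_k=\max_{|\alpha|\leq k}(An)^{-|\alpha|}\sup|\partial^\alpha g|$.
Then $\|\chi_n\|_n\leq1$ and $\|\partial_jg\|_{k-1}\leq An\|g\|_k$.
Cauchy's estimate gives
$|\partial^\beta a|\leq a_0\,\beta!\,\varrho^{-|\beta|}$ on $U$. Also
$\binom{\alpha}{\beta}\beta!\leq n^{|\beta|}$ for $|\alpha|\leq n$. The
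Leibniz rule therefore gives
\beq
\|ag\|_k\leq a_0\|g\|_k\sum_\beta(A\varrho)^{-|\beta|}
\leq2^da_0\|g\|_k .
\eeq
The same bound applies to each component of
$\xi=\nabla\Phi/(\nabla\Phi\cdot\nabla\Phi)$, with $1/\lambda$ in place
of $a_0$. So the operator ${\cal L}g=i\nabla\cdot(\xi g)$ satisfies
\beq
\|{\cal L}g\|_{k-1}\leq\frac{d\,2^dAn}{\lambda}\,\|g\|_k .
\eeq
Integration by parts gives $\int ge^{i\Phi}=\int({\cal L}g)e^{i\Phi}$.
Applying this $n$ times to $g=a\chi_n$ yields
\beq
\Big|\int\chi_n\,a\,e^{i\Phi}\Big|\leq
\mathrm{vol}(U)\,2^da_0\Big(\frac{d\,2^dAn}{\lambda}\Big)^n ,
\eeq
which is (\ref{osc}).

\end{document}
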